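# Multi-point Green's functions of SLE with exponential constants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rezaei and Zhan proved that the $n$-point Green's function $G$ of chordal SLE$_\kappa$, $0<\kappa<8$, exists, is locally Hölder continuous, and is comparable to an explicit function $F$, with unspecified constants depending on $n$. We prove that $C^{-n}F\le G\le C^nF$, where $C$ depends only on $\kappa$. The exponential order is optimal. The same bounds hold for the probability of hitting $n$ discs centred at interior or boundary points. We deduce sharp covering probabilities and a stronger exponential moment bound for the Minkowski content. We also show that $G$ is smooth.

## 1. Results

Fix $\kappa\in(0,8)$ and put $d=1+\kappa/8$, $\lambda=2-d$ and $\alpha=8/\kappa-1>\lambda$. Constants $c,C>0$ depend only on $\kappa$ unless stated otherwise. Let $\gamma$ be chordal SLE$_\kappa$ in $\mathbb H$ from $0$ to $\infty$. Write $\tau^z_r$ for its hitting time of $\overline B(z,r)$ and $\sigma_R$ for its exit time from $B(0,R)$.

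Let $P_y(s)=s^\lambda(s\vee y)^{\alpha-\lambda}$, so that
$$(s/t)^\alpha\le P_y(s)/P_y(t)\le (s/t)^\lambda\qquad(s\le t).\tag{1}$$
For distinct $z_1,\dots,z_n\in\overline{\mathbb H}\setminus\{0\}$, put $z_0=0$ and
$$y_k=\operatorname{Im}z_k,\qquad l_k=\min_{0\le j<k}|z_k-z_j|,\qquad d_k=\min_{0\le j\le n,\,j\ne k}|z_k-z_j|.$$
Define
$$F(\mathbf z;\mathbf r)=\prod_{k=1}^n\frac{P_{y_k}(r_k\wedge l_k)}{P_{y_k}(l_k)},\qquad F(\mathbf z)=\prod_{k=1}^n\frac{y_k^{\alpha-\lambda}}{P_{y_k}(l_k)}.$$
For points of $\mathbb H$, the Green's function is
$$G(\mathbf z)=\lim_{\mathbf r\to0}\prod_k r_k^{-\lambda}\;\mathbb P[\tau^{z_k}_{r_k}<\infty\text{ for all }k].$$

### Previous results

Existence for $n\le2$ is due to Lawler and Rezaei [LR], following Lawler and Werness [LW]. Rezaei and Zhan proved the upper bound $C_nF(\mathbf z;\mathbf r)$ for the hitting probability [RZ1]. The main theorem of [RZ2] says that $G$ exists, is locally Hölder continuous, and satisfies $c_nF\le G\le C_nF$. Fakhry and Zhan [FZ] proved existence for boundary points, and Mackey and Zhan [MZ] proved radial and whole-plane upper bounds. These are results for fixed $n$.

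Remark 4 in the introduction of [RZ1] proposes replacing $C_n$ by $C^n$, for the smaller *ordered* Green's function, as a route to exponential moments of the Minkowski content measure $\mu$. These moments were recently obtained by another route. Using estimates from [OAI], Zhan [Z] proved
$$\mathbb E\exp\{c\,(\mu(D)/(\operatorname{diam}D)^d)^{2/\lambda}\}\le C\tag{2}$$
for bounded Borel sets $D$, and showed that the exponent $2/\lambda$ is optimal. This controls integrals of $G$. To my knowledge, no pointwise bound with exponential constants was known in either direction.

### New results

**Theorem 1.** There is $C=C(\kappa)$ such that for all $n$, all distinct $z_1,\dots,z_n\in\overline{\mathbb H}\setminus\{0\}$ and all $0<r_k\le d_k$,
$$C^{-n}F(\mathbf z;\mathbf r)\le \mathbb P[\tau^{z_k}_{r_k}<\infty\text{ for all }k]\le C^nF(\mathbf z;\mathbf r).$$
The upper bound holds for all $r_k>0$. The lower bound still holds if all discs must be hit before $\gamma$ leaves $B(0,26\max|z_k|)$. In particular, for points of $\mathbb H$,
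$$C^{-n}F(\mathbf z)\le G(\mathbf z)\le C^nF(\mathbf z).$$

The exponential order cannot be improved. For the points $i,2i,\dots,ni$ in increasing order, $F=1$. If the even multiples are listed first, then $F=2^{-\lambda\lfloor n/2\rfloor}$. Since $G$ is symmetric, any valid constants satisfy $C_n/c_n\ge2^{\lambda\lfloor n/2\rfloor}$.

The upper bound comes from an inequality of van den Berg–Kesten type.

**Theorem 2.** Let $\{r_j<|z-x_j|<R_j\}$, $1\le j\le m$, be disjoint, possibly nested annuli, with $x_j\in\overline{\mathbb H}$ and $0<r_j<R_j\le|x_j|$. Then
$$\mathbb P[\tau^{x_j}_{r_j}<\infty\text{ for all }j]\le\prod_{j=1}^m C\,\frac{P_{\operatorname{Im}x_j}(r_j)}{P_{\operatorname{Im}x_j}(R_j)}.$$

The first corollary strengthens (2), replacing the diameter by the square root of the area $|D|$.

**Corollary 3.** For every Borel set $D\subset\mathbb H$ with $0<|D|<\infty$,
$$\mathbb E\exp\{c\,(\mu(D)/|D|^{d/2})^{2/\lambda}\}\le2.$$

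**Corollary 4.** Let $K\subset\overline{\mathbb H}$ be compact and connected, with $0\in K$. Let $N_\varepsilon$ be the least number of discs of radius $\varepsilon$ covering $K$. For $0<\varepsilon\le c\operatorname{diam}K$,
$$e^{-CN_\varepsilon}\le\mathbb P[\operatorname{dist}(z,\gamma)\le\varepsilon\text{ for all }z\in K]\le e^{-cN_\varepsilon}.$$

We also confirm the smoothness predicted in [RZ2]. This last part uses a standard method.

**Proposition 5.** $G$ is $C^\infty$ on the set of distinct $n$-tuples in $\mathbb H$.

### Method

As in [RZ1], we split the crossing of an annulus into direct runs and costly returns. That paper sums over the orders in which the annuli are visited. We instead bound each crossing by a martingale that moves only while the tip is in that annulus. Such martingales can be multiplied. Their construction for $\kappa\le4$ (Lemma 3.4) is the main step.

For the lower bound we group the points into a tree of clusters. At each node we steer the curve along a path whose number of steps is linear in the number of children.

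## 2. Preliminaries

Let $H_t$ be the unbounded component of $\mathbb H\setminus\gamma[0,t]$. Let $Z_t:H_t\to\mathbb H$ be the centred Loewner map, so that
$$dZ_t=2Z_t^{-1}dt-\sqrt\kappa\,d\beta_t,$$
and let $(\mathcal F_t)$ be the augmented filtration of the Brownian motion $\beta$. The inverse $f_t=Z_t^{-1}$ extends continuously to $\overline{\mathbb H}$. At a finite stopping time $T$ we have $\gamma(T+\cdot)=f_T(\gamma^T)$, where $\gamma^T$ is an SLE$_\kappa$ independent of $\mathcal F_T$. For $\kappa\le4$ the curve is simple and meets $\mathbb R$ only at $0$.

We use Koebe's theorems and Beurling's estimate freely; see [L]. We also use the following known facts. Put $\Phi(z;r)=P_{\operatorname{Im}z}(r)/P_{\operatorname{Im}z}(|z|)$.

**(F1)** [RZ1, Lemma 2.6] For $z\in\overline{\mathbb H}$, $r\le R$ and a stopping time $T$, on $\{\operatorname{dist}(z,\gamma[0,T])\ge R\}$ we have
$$\mathbb P[\tau^z_r<\infty\mid\mathcal F_T]\le CP_{\operatorname{Im}z}(r)/P_{\operatorname{Im}z}(R).$$
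In particular $\mathbb P[\tau^z_r<\infty]\le C\Phi(z;r)$ for all $r>0$.

**(F2)** [RZ2, Theorem 4.3 with $n=1$] There is $V_1=V_1(\kappa)>1$ such that $\mathbb P[\tau_r^z<\sigma_{V_1|z|}]\ge c\,\Phi(z;r)$ for $z\in\overline{\mathbb H}$ and $0<r<|z|$.

**(F3)** [RZ2, Lemma 2.5] If $t\le\sigma_R$, then $|Z_t(z)-z|\le5R$ on $H_t$.

**(F4)** [MW, Lemma 2.3] Given a simple path from $0$ into $\mathbb H$ and $\varepsilon>0$, with positive probability $\gamma$ comes within $\varepsilon$ of its endpoint before leaving its $\varepsilon$-neighbourhood.

**(F5)** [L, Proposition 6.10] If $\kappa>4$, then $\operatorname{dist}(0,H_t)\to\infty$ almost surely.

**(F6)** [V, Lemmas 5.22 and 7.38] If $u$ is locally Lipschitz on $\mathbb H$, equal to $0$ on a path $E$ and to $1$ on a path $E'$, then its energy satisfies
$$\int_{\mathbb H}|\nabla u|^2\ge c\log\Big(1+\frac{\operatorname{diam}E\wedge\operatorname{diam}E'}{\operatorname{dist}(E,E')}\Big).$$

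For $\kappa>4$, (F5) gives $L_0$ such that the unit half-disc is swallowed by time $\sigma_{L_0}$ with probability at least $1/2$. By (F3) and the Markov property, a point of $\overline B(0,R)$ that survives until $\sigma_R$ survives until $\sigma_{(6L_0+5)R}$ with conditional probability at most $1/2$. Hence
$$\mathbb P[w\in H_{\sigma_L}]\le C(|w|/L)^c\qquad(\kappa>4).\tag{3}$$

A path in $H_T$ *starts at the tip* if its image under $Z_T$ starts at $0$. Suppose $T>0$ is the first hitting time of a closed set whose boundary relative to $\overline{\mathbb H}$ has finitely many real points. Then almost surely $\gamma(T)\notin\gamma[0,T)\cup\mathbb R$. So $\gamma(T)$ is not a cut point of $\gamma[0,T]\cup\mathbb R$, and every path in $H_T$ starting at $\gamma(T)$ starts at the tip.

A disc $B(z,r)$ with $z\in\overline{\mathbb H}$ is *alive* at time $T$ if it misses $\gamma[0,T]$ and $B(z,r)\cap\mathbb H\subset H_T$. In that case $Z_T$ extends by reflection to a univalent function without zeros on $B(z,r)$. A disc that misses $\gamma[0,T]$ and is entered later is alive at time $T$.

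Finally we need a counting lemma. Let $X\subset\mathbb C$ be finite and $M\ge4$. Call $x\in X$ *crowded at scale $s$* if $|x-x'|\in[s/M,Ms]$ for some $x'\in X$. Let $n_X(s)$ be the largest size of an $s$-separated set of points crowded at scale $s$.

**Lemma 2.1.** Both $\int_0^\infty n_X(s)\,ds/s$ and $\sum_{s\in2^{\mathbb Z}}n_X(s)$ are at most $C(M)|X|$.

*Proof.* List $X$ so that each $x_j$ is a point farthest from $\{x_1,\dots,x_{j-1}\}$. Call this distance $a_j$, with $a_1=\infty$. Every point of $X$ is within $t$ of $\{x_j:a_j>t\}$.

Suppose $|x-x'|\in[s/M,Ms]$, and take $t=s/(3M)$. Points of $\{x_j:a_j>t\}$ within $t$ of $x$ and of $x'$ are distinct. The later of the two has $a_j\in(t,2Ms]$ and lies within $2Ms$ of $x$. Therefore
$$n_X(s)\le C(M)\,\#\{j:s/(3M)<a_j\le2Ms\}.$$
Now integrate or sum over $s$. ∎

## 3. The upper bound

### 3.1 Prices

Let $E$ be an event and $I$ a progressively measurable set of times. A *hedge* for $E$ on $I$ is a nonnegative process $N_t=N_0+\int_0^th\,d\beta$, with $N_0$ constant, $h=0$ almost everywhere off $I$, and $N_\infty\ge1_E$ almost surely. Let $\operatorname{pr}(E;I)$ be the infimum of $N_0$ over hedges. This is the superhedging price of mathematical finance, with trading restricted to $I$.

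**Lemma 3.1.**

(a) $\mathbb P[E]\le\operatorname{pr}(E;I)$.

(b) $\operatorname{pr}(E;I)$ is countably subadditive in $E$.

(c) If $I\cap I'=\emptyset$, then $\operatorname{pr}(E\cap E';I\cup I')\le\operatorname{pr}(E;I)\operatorname{pr}(E';I')$.

(d) Let $T$ be a stopping time that is finite on $\mathcal E\in\mathcal F_T$, and let $E\subset\mathcal E$. Suppose that on $\mathcal E$ there is a nonnegative process $N_t=N_T+\int_T^th\,d\beta$ with $h=0$ off $I$, $N_T\le p$ and $N_\infty\ge1_E$. Then $\operatorname{pr}(E;I)\le p$.

(e) Let $T\le T'$ be stopping times. If $E\in\mathcal F_{T'}$, $E\subset\{T<\infty\}$ and $\mathbb P[E\mid\mathcal F_T]\le p$, then $\operatorname{pr}(E;[T,T'))\le p$.

*Proof.* (a) Hedges are supermartingales.

(b) Stop each hedge on reaching $1$, so that it is a bounded martingale. If the initial values are summable, the sum converges in $L^1$, hence uniformly in probability, to a continuous martingale. The quadratic variations converge too, so the limit has none off $I$.

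(c) The two hedges have zero covariation, so their product is a hedge.

(d) Use $p+1_{\mathcal E}(N_{t\vee T}-N_T)$.

(e) Apply (d) to $N_t=\mathbb P[E\mid\mathcal F_t]$, using martingale representation. ∎

### 3.2 An escape estimate

For related estimates see [LW, FL].

**Lemma 3.2.** Let $f$ be univalent and nonzero on $\mathbb H$ and continuous on $\overline{\mathbb H}$. Suppose $|f|\le\rho$ on a path in $\mathbb H$ from $0$ to the unit circle. Then for $L\ge1$ and $R>0$,
$$\mathbb P\big[|f(\gamma(t))|\ge R\text{ for some }t\le\sigma_L\big]\le C(L^2\rho/R)^{\alpha/2}.$$

*Proof.* For $y\le1$, Brownian motion from $iy$ hits the path before $\mathbb R$ with probability at least $c$. By Beurling's estimate in $f(\mathbb H)$, this probability is at most $C(\rho/|f(iy)|)^{1/2}$. So $|f(iy)|\le C\rho$.

Koebe's theorem gives $|f'/f|\le2/\operatorname{Im}z$. Integrating along the imaginary axis and then along a circle, we get
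$$|f(se^{i\theta})|\le C\rho L^2h^{-2}\qquad(s\le L,\ h\le\theta\le\pi-h).$$
Take $h=C_0L(\rho/R)^{1/2}$, with $C_0$ so large that the right side is at most $R/2$. We may assume $h\le1/10$. By symmetry it suffices to treat the sector $0\le\theta<h$.

For $j\ge0$ and $k\in\mathbb Z$, put $\ell=2^{-j}h$ and consider the box
$$Q=\{se^{i\theta}:k\ell\le\log s\le(k+1)\ell,\ \ell/2\le\theta\le\ell\}.$$
By Koebe's theorems, $(\operatorname{diam}f(Q))^2\le C|f(Q)|$ and $\max_Q|f|\le C\min_Q|f|$. Call $Q$ *bad* if
$$\min_Q|f|\le R\quad\text{and}\quad\operatorname{diam}f(Q)\ge c_1R2^{-j\alpha/2},$$
where $c_1\sum_j2^{-j\alpha/2}=1/4$. The images of bad boxes have disjoint interiors and lie in $B(0,CR)$. Thus $\sum_{Q\text{ bad}}2^{-j\alpha}\le C$.

Suppose $|f(se^{i\theta})|\ge R$, with $s\le L$ and $\theta<h$. Follow the circle of radius $s$ down from angle $h$ until $|f|$ first equals $R$. This arc is covered by at most one box for each $j$, and $|f|$ increases along it by at least $R/2$. So one of these boxes is bad.

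For that box, $se^{i\theta}\in B(e^{k\ell},C\ell e^{k\ell})$. By (F1), $\gamma$ hits this disc with probability at most $Ch^\alpha2^{-j\alpha}$. Summing over bad boxes gives $Ch^\alpha$. ∎

### 3.3 A localized martingale for $\kappa\le4$

For a bounded, relatively closed set $K\subset\mathbb H$, let
$$m(K)=\lim_{y\to\infty}\pi y\,\mathbb P_{iy}[\text{Brownian motion hits }K\text{ before }\mathbb R].$$
A path $E$ in $\mathbb H$ with an endpoint on $\mathbb R$ has $m(E)\asymp\operatorname{diam}E$ [L, §3.4]. If $K$ is a hull, $g_K:\mathbb H\setminus K\to\mathbb H$ denotes the conformal map with $g_K(z)=z+O(1/z)$ at infinity. The point of the next lemma is that $K$ may be disconnected.

**Lemma 3.3.** Let $K$ be a hull such that every point of $\partial K\cap\mathbb H$ is joined to $\mathbb R$ by a path in $K$. Then $|g_K(\zeta)-\zeta|\le Cm(K)$ on $\mathbb H\setminus K$.

*Proof.* Write $g=g_K$. Each of these paths has diameter at most $\Delta=Cm(K)$, so $K$ has height at most $\Delta$. By the maximum principle we may assume $\operatorname{Im}\zeta\le2\Delta$.

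Let $J$ be the vertical segment from $\zeta$ down to the first point of $K\cup\mathbb R$. Its image $g(J)$ ends at some $x\in\mathbb R$. By conformal invariance, $m(g(J))\le m(J)\le C\Delta$. Hence $|g(\zeta)-x|\le C\Delta$.

Continue $J$ inside $K$ to a point $x'\in\mathbb R$ with $|x'-\zeta|\le3\Delta$. Also continue it from $\zeta$ to $\infty$ in $\mathbb H\setminus K$, so as to obtain a crosscut of $\mathbb H$. The map $g$ preserves the two sides of this crosscut. So a Brownian path that avoids $K$ exits $\mathbb H$ to the right of $x'$ exactly when its image exits to the right of $x$.

From $iy$, the two exit events have probabilities $\frac12-\frac{x'}{\pi y}+o(1/y)$ and $\frac12-\frac{x}{\pi y}+o(1/y)$. They agree unless the path hits $K$, so $|x-x'|\le m(K)$. ∎

Now let $\kappa\le4$. Let $O$ be an open disc such that $\gamma$ almost surely spends zero Lebesgue time on $\partial O$, and let $B(w,a)\subset O\cap\mathbb H$. We use the following notation:

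- $D_t$ is the component of $O\cap H_t$ containing $w$;
- $\nu_t$ is harmonic measure from $w$ in $D_t$, restricted to $\partial O\cap H_t$;
- $\omega_t$ is the total mass of $\nu_t$;
- $\theta_t=\arg Z_t$.

**Lemma 3.4.** Let $T,T'$ be stopping times and $\mathcal E\in\mathcal F_T$. Suppose that on $\mathcal E$ we have $T<T'$, the disc $B(w,a)$ is alive at $T$, and
$$\min(\theta_T(w),\pi-\theta_T(w))+\omega_T\le\delta.$$
Then
$$\operatorname{pr}\big(\mathcal E\cap\{\tau^w_{a/100}\le T'<\infty\};\ \{t\in[T,T'):\gamma(t)\in O\}\big)\le C\delta.$$

*Proof.* By symmetry and subadditivity, assume $\theta_T(w)+\omega_T\le\delta$ on $\mathcal E$. We may assume $\delta$ is small.

*Step 1: a localized angle.* Put $\xi_t=-1/Z_t$. At each fixed point, Itô's formula gives
$$d\theta_t=\sqrt\kappa\,\operatorname{Im}\xi_t\,d\beta_t+(2-\kappa/2)\operatorname{Im}(\xi_t^2)\,dt.\tag{4}$$
The expected total quadratic variation and the expected total absolute drift in (4) are bounded uniformly in the point. For $\kappa=4$ this holds because $\theta$ is a bounded martingale. For $\kappa<4$, the bounded process $\sin\theta$ has drift
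$$-|\xi|^2\sin\theta\,\big[(4-\kappa)\cos^2\theta+\tfrac\kappa2\sin^2\theta\big].$$
Hence $\mathbb E\int_0^\infty|\xi|^2\sin\theta\,dt\le C$, which bounds both quantities.

Write $[\varphi]_t=\varphi(w)-\int\varphi\,d\nu_t$. For a large constant $M>\pi$, set
$$q_t=\theta_t(w)+\int(M-\theta_t)\,d\nu_t.$$
Then $q_t\ge\theta_t(w)$, and $q_T\le M\delta$ on $\mathcal E$.

Run an independent planar Brownian motion from $w$ until it exits $O\cap\mathbb H$, at a point $b$. Let $\varsigma$ be the time at which $\gamma$ first hits its range, with $\varsigma=0$ if $b\in\mathbb R$. The integral in $q_t$ is the average of $(M-\theta_t(b))1_{\{t<\varsigma\}}$ over this Brownian motion. This process follows (4), with the sign reversed, until $\varsigma$, and then jumps down by at least $M-\pi$. The uniform bounds above justify the stochastic Fubini theorem, which gives
$$dq_t=\sqrt\kappa\,[\operatorname{Im}\xi_t]_t\,d\beta_t+(2-\kappa/2)[\operatorname{Im}(\xi_t^2)]_t\,dt-dJ_t,\qquad dJ_t\ge-(M-\pi)\,d\omega_t\ge0.\tag{5}$$

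*Step 2: the coefficients.* Consider a time $t$ with $\gamma(t)\notin\partial O$. For small $\varepsilon$, the set $f_t(B(0,\varepsilon)\cap\mathbb H)$ is either contained in $D_t$ or disjoint from it. Call $t$ *active* in the first case. Active times have $\gamma(t)\in O$.

If $t$ is inactive, then $\xi_t$ is bounded on $D_t$ and real on $\partial H_t$. So both brackets in (5) vanish. Also $D_{t+s}=D_t$ for small $s>0$. Put $p_t=m_t=0$ at these times.

If $t$ is active, then $K=\mathbb H\setminus\xi_t(D_t)$ is a hull. It satisfies the hypothesis of Lemma 3.3, because the components of $\partial O\cap H_t$ are crosscuts of $H_t$. Put
$$\zeta=\xi_t(w),\qquad g=g_K,\qquad p_t=\operatorname{Im}g(\zeta),\qquad m_t=m(K).$$
The functions $\operatorname{Im}(z-g(z))$ and $\operatorname{Im}(z^2-g(z)^2)$ are bounded and harmonic on $\mathbb H\setminus K$. Their boundary values are $\operatorname{Im}z$ and $\operatorname{Im}(z^2)$. Therefore
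$$[\operatorname{Im}\xi_t]_t=p_t,\qquad[\operatorname{Im}(\xi_t^2)]_t=2p_t\operatorname{Re}g(\zeta).\tag{6}$$

*Step 3: two variational formulas.* Let $\Upsilon_t$ be the conformal radius of $D_t$ at $w$. We claim that the right derivatives satisfy
$$\dot\omega_t=-\tfrac2\pi m_tp_t,\qquad \tfrac d{dt}\log\Upsilon_t=-4p_t^2.\tag{7}$$
Only active times need proof. The map $\phi(z)=-1/g(-1/z)$ takes $Z_t(D_t)$ onto $\mathbb H$, with $\phi(0)=0$ and $\phi'(0)=1$. So $\phi\circ Z_t$ takes $\gamma(t,t+s]$ to a slit that shrinks to $0$ and has half-plane capacity $2s+o(s)$ [L, §4.6]. It takes $w$ to a point $x$ with $\operatorname{Im}(-1/x)=p_t$.

Run Brownian motion from $x$ until it hits the slit or $\mathbb R$. By [L, Proposition 3.46], the expected height of the hitting point is $2sp_t+o(s)$. Hence, if $v$ is harmonic near $0$ and vanishes on $\mathbb R$ there, its integral against harmonic measure on the slit is
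$$2sp_t\,\partial_yv(0)+o(s).$$
If $v$ is the probability of exiting through $\partial O$, this integral is $\omega_t-\omega_{t+s}$, and $\partial_yv(0)=m_t/\pi$. If $v(z)=\log|(z-\bar x)/(z-x)|$, the integral is $\log(\Upsilon_t/\Upsilon_{t+s})$, and $\partial_yv(0)=2p_t$. This proves (7).

The function $\log\Upsilon_t$ is locally absolutely continuous. Indeed, for any $s<t$, its decrement is the integral of the Dirichlet Green's function of $D_s$ against harmonic measure of $\gamma(s,t]$ in $D_t$. Both increase when $D$ is replaced by $H$. So the decrement is at most that of the logarithmic conformal radius of $H_t$ at $w$, which is $C^1$ in $t$.

By Koebe's theorem, $\Upsilon$ decreases by a factor of at least $25$ between $T$ and $\tau^w_{a/100}$. Thus on the event in the lemma,
$$\int_T^{T'}p_t^2\,dt\ge\tfrac14\log25>\tfrac12.\tag{8}$$

*Step 4: the hedge.* While $\theta_t(w)\le\pi/2$ we have $\operatorname{Re}\zeta\le0$, so $\operatorname{Re}g(\zeta)\le Cm_t$ by Lemma 3.3. Since $\omega$ is nonincreasing, $-d\omega_t\ge-\dot\omega_t\,dt$. By (5)–(7), for a sufficiently large constant $M$ the finite variation part of $q$ is nonincreasing on this time interval. Therefore
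$$N_t:=q_T+\sqrt\kappa\int_T^tp_s\,d\beta_s\ \ge\ q_t\ \ge\ \theta_t(w)\ \ge\ 0$$
until $\theta_t(w)$ reaches $\pi/2$. In particular this holds until $N$ reaches $1$.

Stop when $N$ reaches $1$ or at $T'$, whichever comes first. Then
$$N_t(2-N_t)+\kappa\int_T^tp_s^2\,ds$$
is a nonnegative local martingale that moves only at active times. It starts at a value at most $2M\delta$. By (8), it ends at a value at least $\min(1,\kappa/2)$ on the event in the lemma. Apply Lemma 3.1(d). ∎

### 3.4 The price of an annulus

Let $\kappa\in(0,8)$ again. Fix $z\in\overline{\mathbb H}$ and $r<R\le|z|$, and put $y=\operatorname{Im}z$. We prove
$$\operatorname{pr}\big(\tau^z_r<\infty;\ \{t:r<|\gamma(t)-z|<R\}\big)\le C\,P_y(r)/P_y(R).\tag{9}$$
Theorem 2 then follows from Lemma 3.1(a) and (c).

For all but countably many $R$, the curve almost surely spends zero time on $\partial B(z,R)$. Decreasing $R$ slightly, we may assume this. Put $O=B(z,R)$, $\rho_k=2^{-k}R$ and $\tau_k=\tau^z_{\rho_k}$. For $k\ge1$, define the return event
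$$E_k=\{\tau_{k+2}<\infty,\text{ and }\gamma\text{ leaves }O\text{ during }[\tau_k,\tau_{k+1}]\}.$$

**Lemma 3.5.** $\operatorname{pr}(E_k;\{t\in[\tau_k,\tau_{k+2}):\gamma(t)\in O\})\le C2^{-ck}$.

*Proof.* We may assume $k$ is large. Put $\rho=\rho_k$ and $L=2^{k/4}$. We work on the event that $\tau_k<\infty$ and $B(z,\rho)$ is alive at $\tau_k$, which contains $E_k$.

Let $\sigma$ be the first exit from $O$ after $\tau_k$. Let $T$ be the time, on the clock of $\gamma$, at which $\gamma^{\tau_k}$ leaves $B(0,L|Z_{\tau_k}(z)|)$. The function $\widehat Z=Z_{\tau_k}/|Z_{\tau_k}(z)|$ is univalent and nonzero on $B(z,\rho)$. So $|\widehat Z|\le C$ and $|\widehat Z'|\le C/\rho$ on $B(z,3\rho/4)$.

Apply Lemma 3.2 to $\widehat Z^{-1}-\gamma(\tau_k)$, using the image of the segment from $\gamma(\tau_k)$ to $z$. It gives
$$\mathbb P[\sigma\le T\mid\mathcal F_{\tau_k}]\le C2^{-k\alpha/4}.$$
The event $\{\sigma\le T\wedge\tau_{k+1}\}$ is decided at time $\sigma\wedge T\wedge\tau_{k+1}$. By Lemma 3.1(e), its price is at most $C2^{-k\alpha/4}$. The rest of $E_k$ lies in $\mathcal E=\{T<\sigma\wedge\tau_{k+1}\}$.

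*Case $\kappa>4$.* On $E_k\cap\mathcal E$ the disc $B(z,\rho/2)$ is alive at $T$. The event $\mathcal E\cap\{z+i\rho/4\in H_T\}$ is also decided at time $\sigma\wedge T\wedge\tau_{k+1}$. By (3), its conditional probability given $\mathcal F_{\tau_k}$ is at most $CL^{-c}$. Apply Lemma 3.1(e) again.

*Case $\kappa\le4$.* Let $w\in\partial B(z,\rho/4)\cap\mathbb H$, and put $a(w)=\operatorname{Im}w\wedge(\rho/4)$. On $\mathcal E$ the disc $B(w,a(w))$ is alive at $T$. The bounds on $\widehat Z$ give $\operatorname{Im}\widehat Z(w)\le Ca(w)/\rho$.

The curve $\widehat Z(\gamma(\tau_k,T])$ cuts the half-disc of radius $L$ in two. Brownian motion from $\widehat Z(w)$ must reach radius $L$ in order to hit the opposite side of the boundary. Since $\theta_T(w)/\pi$ is the harmonic measure of the left side,
$$\min(\theta_T(w),\pi-\theta_T(w))\le Ca(w)/(\rho L).$$
Brownian motion from $w$ leaves $B(z,\rho)$ before hitting $\mathbb R$ with probability at most $Ca(w)/\rho$. By Beurling's estimate, it then reaches $\partial O$ inside $H_T$ with probability at most $C2^{-k/2}$. So Lemma 3.4 applies with $T'=\tau_{k+2}$ and $\delta=C2^{-k/4}a(w)/\rho$.

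By Vitali's lemma, $\partial B(z,\rho/4)\cap\mathbb H$ is covered by countably many discs $B(w_j,a(w_j)/100)$, centred on it, with $\sum_ja(w_j)\le C\rho$. On $E_k$, one of them contains $\gamma(\tau_{k+2})$. Sum the prices over $j$. ∎

*Proof of (9).* Let $m$ be the largest integer with $\rho_m\ge r$. We may assume $m\ge3$. On $\{\tau_m<\infty\}$, set $k_0=-1$. Let $k_{j+1}$ be the least $k\in[k_j+2,m-2]$ for which $E_k$ occurs. This produces a possibly empty sequence $k_1<\dots<k_s$.

The curve stays in $O$ on each interval $[\tau_{k_j+2},\tau_{k_{j+1}}]$. If $k_s+2<m-1$, it also stays in $O$ on $[\tau_{k_s+2},\tau_{m-1}]$. By (F1) and Lemma 3.1(e), going from $\tau_a$ to $\tau_b$ without leaving $O$ has price at most $CP_y(\rho_b)/P_y(\rho_a)$ on $\{t\in[\tau_a,\tau_b):\gamma(t)\in O\}$.

For a fixed sequence, these time sets and those of Lemma 3.5 are disjoint, and the tip is in the annulus during all of them. By (1), each omitted scale costs a factor at most $2^\alpha$. So by Lemma 3.1(c), the sequence has price at most
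$$C\,\frac{P_y(r)}{P_y(R)}\prod_{j=1}^sC2^{-ck_j}.$$
The sum of the last product over all sequences is at most $\prod_{k\ge1}(1+C2^{-ck})<\infty$. ∎

### 3.5 Proof of the upper bound in Theorem 1

Use Lemma 2.1 with $X=\{0,z_1,\dots,z_n\}$ and $M=4$. Let $S_k$ be the set of $s\in(r_k\wedge l_k,l_k)$ at which $z_k$ is not crowded. Let $b_k$ be the $ds/s$-measure of the rest of that interval.

The set $\{z_k:l_k>s\}$ is $s$-separated, so $\sum_kb_k\le Cn$. The set $S_k$ is a union of open intervals, separated by gaps of measure at least $\log16$. So it has at most $1+b_k$ components. Each component defines an annulus centred at $z_k$.

These annuli are disjoint. To see this, suppose $\partial B(z_k,s)$ meets $\partial B(z_j,s')$, where $j\ne k$, $s\in S_k$, $s'\in S_j$ and $s'\le s$. Then $|z_j-z_k|\le2s$. Since $z_k$ is not crowded at scale $s$, it follows that $|z_j-z_k|<s/4$. Hence
$$s'>3s/4>|z_j-z_k|\ge l_j\wedge l_k,$$
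a contradiction.

Theorem 2 and (1) now bound the hitting probability by
$$F(\mathbf z;\mathbf r)\prod_kC^{1+b_k}e^{\alpha b_k}\le C^nF(\mathbf z;\mathbf r).\qquad∎$$

## 4. The lower bound

### 4.1 Three steering lemmas

Let $U\subset H_T$ be open, connected and unbounded. Say that $\gamma$ *avoids* $U$ during $[T,T']$ if $\gamma^T[0,T'-T]$ misses the closure of $Z_T(U)$. In that case $U\subset H_{T'}$. If also $U'\subset U$ and $\overline{U'}$ misses $\gamma[0,T]$, then $\overline{U'}$ misses $\gamma[0,T']$.

The first lemma is in the spirit of the steering arguments in [GHM, HY]. Following one serpentine path at exponential cost is used in [OAI, Z].

**Lemma 4.1.** For each $\Lambda\ge1$ there is $c(\Lambda)>0$ with the following property. At a stopping time $T$, let $U$ be as above, and let $E$ be a path in $H_T$ from the tip to a point $v$. Suppose that:

- some locally Lipschitz function on $H_T$ with energy at most $\Lambda$ equals $0$ on $E$ and $1$ on $U$;
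- the hyperbolic distance in $H_T$ from $v$ to $U$ is less than $\Lambda$.

Then, with conditional probability at least $c(\Lambda)$, the curve reaches the hyperbolic disc of radius $1/\Lambda$ about $v$ while avoiding $U$.

*Proof.* By conformal invariance, take $T=0$ and $\operatorname{diam}E=1$. By (F6), $\operatorname{dist}(E,U)$ is bounded below in terms of $\Lambda$. The second hypothesis then bounds $\operatorname{Im}v$ below. So for some $\varepsilon=\varepsilon(\Lambda)$, the target contains $B(v,3\varepsilon)$ and $\operatorname{dist}(E,U)>3\varepsilon$.

In the square lattice of mesh $\varepsilon/10$ there is a simple path from $0$ into $\mathbb H$ that stays within $\varepsilon$ of $E$ and ends within $\varepsilon$ of $v$. Only finitely many lattice paths can arise. Apply (F4) to each of them. ∎

**Lemma 4.2.** For each $V\ge1$ there is $\varepsilon_0\in(0,1)$ with the following property. Let $r\le\varepsilon_0\rho$ and $\tau=\tau^w_r\in(0,\infty)$. Suppose $B(w,r)$ is alive at $\tau$, and $U\subset H_\tau\setminus B(w,\rho)$ is open, connected and unbounded. Then $|Z_\tau|>2V|Z_\tau(w)|$ on $U$.

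*Proof.* The image of the segment from $\gamma(\tau)$ to $w$ joins $0$ to $Z_\tau(w)$. If the conclusion fails, (F6) shows that any function equal to $0$ on this segment and $1$ on $U$ has energy at least $c\log(1+1/(2V))$. The logarithmic cutoff between radii $r$ and $\rho$ is such a function. Its energy is at most $2\pi/\log(1/\varepsilon_0)$, a contradiction for small $\varepsilon_0$. ∎

**Lemma 4.3.** Suppose $\gamma$ avoids $U$ during $[T,T']$ and $v\in H_{T'}$. If a path in $H_T\setminus U$ joins the tip to $v$, then a path in $H_{T'}\setminus U$ joins the new tip to $v$.

*Proof.* Take $T=0$. The set $S=f_{T'}^{-1}(\gamma[0,T'])$ is a compact real interval containing $0$. By continuity, $f_{T'}$ maps some convex neighbourhood of $S$ in $\overline{\mathbb H}$ outside $\overline U$.

Follow the old path backwards from $v$ until it meets $\gamma[0,T']$. Its image under $Z_{T'}$ enters that neighbourhood. From there, go straight to $0$. ∎

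### 4.2 A tour with linearly many steps

A nonempty subset $Y$ of a finite set $X$ is an *$L$-cluster* if
$$\operatorname{dist}(Y,X\setminus Y)\ge L\operatorname{diam}Y.$$
Singletons and $X$ itself are the *trivial* clusters.

Let $w_1,\dots,w_m\in\overline{\mathbb H}\setminus\{0\}$ be distinct, and let $W=\{0\}\cup\{w_j,\bar w_j:j\le m\}$. Let $\delta(z)$ be the distance from $z$ to the second nearest point of $W$. This function is positive and $1$-Lipschitz. Put $\delta_j=\delta(w_j)$.

**Proposition 4.4.** For each $V\ge1$ there is $\varepsilon=\varepsilon(V)\in(0,1/2)$ with the following property. Suppose $W$ has no nontrivial $L'$-cluster. Let *task $j$* be to hit each of finitely many given compact subsets of $B(w_j,\varepsilon\delta_j)$. Put $\tau_j=\tau^{w_j}_{\varepsilon\delta_j}$.

Suppose that, whenever this disc is alive at $\tau_j<\infty$, the conditional probability of completing task $j$ before $\gamma^{\tau_j}$ leaves $B(0,V|Z_{\tau_j}(w_j)|)$ is at least
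$$p_j\,\mathbb P[\tau^{w_j}_{\varepsilon\delta_j/2}<\infty\mid\mathcal F_{\tau_j}].\tag{10}$$
Then, with probability at least $c(V,L')^m\prod_jp_j$, all tasks are completed before $\gamma$ leaves $B(0,6\max|w_j|)$.

*Proof.* Scale so that $\max|w_j|=1$.

*Step 1: squares.* Tile $[-4,4]\times[0,4]$ by the maximal dyadic squares $Q$ whose side $\ell$ satisfies $100\ell\le\min_Q\delta$. By maximality, $\delta\le203\ell$ on $Q$. So touching squares have side ratio at most $2$.

There are at most $C(L')m$ squares. Indeed, let $x$ be a point of $W$ nearest to the centre of $Q$. It is within $203\ell$ of that centre, and another point of $W$ lies within $406\ell$ of $x$. Take $M\ge406$ large in terms of $L'$. If $x$ were not crowded at scale $\ell$, then $W\cap B(x,\ell/M)$ would be a nontrivial $L'$-cluster. So $x$ is crowded. The number of squares of side $\ell$ is therefore at most $Cn_W(\ell)$, and Lemma 2.1 applies.

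Divide each square into $16\times16$ cells. The cell boundaries form a graph whose vertices are the cell corners. Each edge has length comparable to the local value of $\delta$, and is at distance at least $c\delta$ from every edge disjoint from it.

*Step 2: a path.* Choose a spanning tree of the squares, where two squares are adjacent if they share a segment. Let $\Omega$ be the union of the following closed sets:

- the core of each square, that is, the concentric square of side $3\ell/4$;
- for each tree edge, the corridor joining the two cores perpendicularly through the middle quarter of the shared segment;
- the bottom strip, of height $\ell/16$, of each square resting on $[-4,0]$;
- a central corridor of width $\ell/4$ joining the core to the strip in the square whose lower right corner is $0$.

The corridors are disjoint, and they join the cores and the union of the strips in a tree pattern. So $\Omega$ is a Jordan polygon, and its boundary consists of edges of the graph.

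Follow $\partial\Omega$ upwards from $0$ until it reaches $\{\operatorname{Re}z=-4\}$. This gives a simple path $\eta$ with at most $C(L')m$ edges. Apart from its endpoints, it lies in the open rectangle. It passes through the corners of every core.

*Step 3: blocks.* Let $x_j$ be a point of $\eta$ nearest to $w_j$. The *block of task $j$* consists of an edge of $\eta$ containing $x_j$, the two neighbouring edges of $\eta$, and the segment $[x_j,w_j]$. It lies in $B(w_j,\delta_j/50)$. Task blocks are therefore far from each other and from the ends of $\eta$. Every other edge of $\eta$ is a block by itself.

Number the blocks $\Gamma_0,\dots,\Gamma_J$ along $\eta$. Let $v_k$ be the last point of $\eta$ in $\Gamma_k$, and put $s_k=\delta(v_k)$. Consecutive $s_k$ have ratio in $[0.9,1.1]$. Let $\Gamma_{J+1}$ be the closure of the part of $\mathbb H$ outside the rectangle, and put $s_{J+1}=0$. For a task block $\Gamma_k$, let $\Gamma_k'$ be the union of its first two edges and its segment.

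There is an absolute constant $a>0$ such that:

1. $\operatorname{dist}(\Gamma_k,\Gamma_{k'})\ge10a(s_k+s_{k'})$ whenever $|k-k'|\ge2$;
2. $\operatorname{dist}(\Gamma'_k,\Gamma_{k+1})\ge10as_k$ for each task block;
3. the edges of $\Gamma_k$ are at height at least $10as_k$ for $1\le k\le J$.

For edges these follow from Step 1. For the segments, note that $x_j$ is a point of $\eta$ nearest to each $z\in[x_j,w_j]$. Hence $|z-x|\ge|x_j-x|/2$ for all $x\in\eta$.

For $k\le J$, let $\widehat\Gamma_k$ be the open $as_k$-neighbourhood of $\Gamma_k$ in $\mathbb H$. Let $\widehat\Gamma_{J+1}$ be the interior of $\Gamma_{J+1}$. The sets $U_k=\bigcup_{k'\ge k}\widehat\Gamma_{k'}$ are open, connected and unbounded. Let $T_k$ be the hitting time of $\overline{U_k}$.

Say that *stage $k$ is reached* if $T_k<T_{k+1}$. In that case $U_k\subset H_{T_k}$, and a path in $\widehat\Gamma_k$ joins the tip to $v_k$. Stage $0$ is reached at time $0$.

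*Step 4: an ordinary move.* Suppose stage $k\le J-2$ is reached. Apply Lemma 4.1 with the path just mentioned, $v=v_k$, $U=U_{k+2}$, and the function
$$1\wedge\big(\operatorname{dist}(\cdot,\widehat\Gamma_k)/(as_k)\big).$$
Its energy is bounded. The hyperbolic distance from $v_k$ to $v_{k+1}\in U_{k+2}$ is bounded, since $\widehat\Gamma_{k+1}\subset H_{T_k}$. Since $\operatorname{dist}(v_k,\partial H_{T_k})\le Cs_k$, a hyperbolic disc of fixed small radius about $v_k$ lies in $\widehat\Gamma_{k+1}$. So stage $k+1$ is reached with conditional probability at least $c$.

*Step 5: a task move.* Fix $\varepsilon=a\varepsilon_0/10$, with $\varepsilon_0$ from Lemma 4.2. Let $\Gamma_k$ be the block of task $j$, and suppose stage $k-1$ is reached. Put $T=T_{k-1}$ and $s=s_k$.

Let $\mathcal N$ be the closed $3as$-neighbourhood of $\Gamma_{k-1}\cup\Gamma_k$. Let $U^*$ be the unbounded component of $H_T\setminus\mathcal N$. It contains $U_{k+2}$. The set $U=U^*\cup\widehat\Gamma_{k+1}$ is connected, contains $U_{k+1}$, and misses $B(w_j,a\delta_j/2)$.

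Put $v=w_j+i\varepsilon\delta_j/4$. Join the tip to $v$ through $\widehat\Gamma_{k-1}$, then along $\eta$ to $x_j$, then by a straight segment. This path has diameter at most $Cs$ and is at distance at least $as$ from $U$. Since $\widehat\Gamma_k\subset H_T$, the hyperbolic distance from $v$ to $v_k\in U$ is at most $C(\varepsilon)$. By Lemma 4.1, with conditional probability at least $c_1=c_1(\varepsilon)$, the curve reaches $B(w_j,\varepsilon\delta_j/2)$ while avoiding $U$.

Let $\mathcal E\in\mathcal F_{\tau_j}$ be the event that $\tau_j<\infty$, the curve avoids $U$ during $[T,\tau_j]$, and $B(w_j,\varepsilon\delta_j)$ is alive at $\tau_j$. Integrate (10) over $\mathcal E$. With conditional probability at least $c_1p_j$, the event $\mathcal E$ occurs and task $j$ is completed, at a time $T'$, before $\gamma^{\tau_j}$ leaves $B(0,V|Z_{\tau_j}(w_j)|)$. By Lemma 4.2, the curve then also avoids $U$ during $[\tau_j,T']$.

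At time $T$, a path in $\widehat\Gamma_{k-1}\cup\widehat\Gamma_k$ joined the tip to $v_k$ and missed $U^*$. By two applications of Lemma 4.3, a path in $H_{T'}\setminus U^*$ joins the new tip to $v_k$. Consider the function equal to $1\wedge(\operatorname{dist}(\cdot,\mathcal N)/(as))$ on $U^*$ and to $0$ elsewhere in $H_{T'}$. It is locally Lipschitz, has bounded energy, and equals $1$ on $U_{k+2}$. Since $\widehat\Gamma_{k+1}\subset H_{T'}$, Lemma 4.1 applies as in Step 4. So stage $k+1$ is reached with conditional probability at least $c$.

Thus we pass from stage $k-1$ to stage $k+1$ and complete task $j$ with conditional probability at least $cc_1p_j$. After at most $C(L')m$ moves all tasks are complete, and the curve has not left the rectangle. ∎

### 4.3 Proof of the lower bound in Theorem 1

We choose constants in the following order. First $V=80V_1$. Then $\varepsilon=\varepsilon(V)$ is given by Proposition 4.4. Next $A$ is a large absolute constant. Finally $L$ is large in terms of $A$ and $\varepsilon$.

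**Reduction.** Replace $z_k$ by $\operatorname{Re}z_k$ whenever $y_k\le r_k/8$. Then replace every $r_k$ by $r_k/(4L)$. The new discs lie in the old ones. Distances between the points, including $0$, change by factors in $[3/4,5/4]$. So $F$ changes by at most $C^n$. With $X=\{0\}\cup\{z_k,\bar z_k:k\le n\}$, we now have
$$\operatorname{dist}(z_k,X\setminus\{z_k\})\ge Lr_k.$$
Write $D_k=\overline B(z_k,r_k)$ for the target discs.

**The cluster tree.** From now on, a cluster is an $L$-cluster of $X$. For a cluster $Y$, put $R_Y=\operatorname{dist}(Y,X\setminus Y)$ and $r_Y=\operatorname{diam}Y$, except that $r_Y=r_k$ when $Y$ is $\{z_k\}$ or $\{\bar z_k\}$. Thus $R_Y\ge Lr_Y$ always.

Two clusters are nested or disjoint, since otherwise each diameter would be at least $L$ times the other. So there are at most $2|X|\le4n+2$ clusters. The *children* of $Y$ are its maximal proper subclusters. If $|Y|\ge2$ they partition $Y$, and each child $Y'$ has
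$$R_{Y'}=\operatorname{dist}(Y',Y\setminus Y')\le r_Y.$$

The conjugate of a cluster is a cluster. If $Y$ contains $x\in\overline{\mathbb H}$ and $x'\notin\mathbb H$, then $|x-\bar x'|\le|x-x'|$. So $\bar x'\in Y$, and $Y$ equals its conjugate. Hence each cluster is *symmetric*, or *upper* (contained in $\mathbb H$), or the conjugate of an upper cluster.

Call a cluster *relevant* if it is upper or symmetric and does not contain $0$. Put $e(Y)=\lambda$ for upper clusters and $e(Y)=\alpha$ for symmetric ones. We have
$$F(\mathbf z;\mathbf r)\le\prod_{Y\text{ relevant}}(r_Y/R_Y)^{e(Y)}.\tag{11}$$
To see this, assign to $Y$ the least $k$ with $z_k\in Y$. Then $(r_Y,R_Y)\subset(r_k,l_k)$, and the intervals assigned to the same $k$ are disjoint. For symmetric $Y$ we also have $y_k\le r_Y$. Now (11) follows from (1) and the definition of $P_y$.

Let the centre $o_Y$ be $0$ if $0\in Y$, and the barycentre of $Y$ otherwise. For points in two different children of a cluster, their distance agrees with the distance between the two centres up to a factor $1.1$.

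For relevant $Y$, put $\Delta_Y=B(o_Y,Ar_Y)$. It contains every $D_k$ with $z_k\in Y$. Call a univalent map $\psi$ on $\Delta_Y$ *admissible* if:

- for upper $Y$, it takes values in $\mathbb H$;
- for symmetric $Y$, it omits $0$, commutes with conjugation, and maps the upper half-disc into $\mathbb H$.

Let $\#_Y$ be the number of clusters contained in $Y$. For a small constant $c_0$, put
$$\pi_Y=c_0^{\,2\#_Y-1}\prod_{Y'\subsetneq Y\text{ relevant}}(r_{Y'}/R_{Y'})^{e(Y')}.$$
We prove two statements by induction on $|Y|$.

**(I)** If $Y$ is relevant and $\psi$ is admissible, then with probability at least
$$\pi_Y\,\Phi(\psi(o_Y);|\psi'(o_Y)|r_Y),$$
the curve hits every $\psi(D_k)$ with $z_k\in Y$ before leaving $B(0,V|\psi(o_Y)|)$.

**(II)** If $0\in Y$, then with probability at least $\pi_Y$ the curve hits every $D_k$ with $z_k\in Y$, $k\ge1$, before leaving $B(0,13r_Y)$.

Statement (II) for $Y=X$, together with (11), gives the lower bound.

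For singletons, (II) is empty, and (I) follows from (F2) and Koebe's theorem. Now let $|Y|\ge2$. Let $Y_1,\dots,Y_m$ be its relevant children, with centres $o_j$.

**Proof of (I).** *Approaching the cluster.* Put $z=\psi(o_Y)$ and $s=|\psi'(o_Y)|r_Y$. Then $B(z,As/4)\subset\psi(\Delta_Y)$. Let $T=\tau^z_{As/8}$. For a constant $A_1$, let $\mathcal E$ be the event that $T<\sigma_{V_1|z|}$, the disc $B(z,As/8)$ is alive at $T$, and
$$|Z_T(z)|\le A_1|Z_T'(z)|s.\tag{12}$$
By (F2), $\mathbb P[\tau^z_s<\sigma_{V_1|z|}]\ge c\,\Phi(z;s)$. By (F1), $\mathbb P[T<\infty]\le C\Phi(z;s)$. If the disc is alive at $T$ but (12) fails, then (F1) and Koebe's theorem give
$$\mathbb P[\tau^z_s<\infty\mid\mathcal F_T]\le CA_1^{-\lambda}.$$
So for a large $A_1=A_1(\kappa)$ we have $\mathbb P[\mathcal E]\ge c\,\Phi(z;s)$.

Condition on $\mathcal F_T$, on the event $\mathcal E$. Put $\psi_1=Z_T\circ\psi$ and $b=|\psi_1'(o_Y)|$. The map $\psi_1$ is univalent on $B(o_Y,Ar_Y/32)$ and has the admissibility properties there. For large $A$, Koebe's theorems give two facts:

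- $\psi_1/b$ is $2$-bi-Lipschitz on $B(o_Y,4r_Y)$;
- $\psi_1(o_Y)$ is at distance at least $100br_Y$ from $0$, and also from $\mathbb R$ if $Y$ is upper.

*Touring the children.* We apply Proposition 4.4 to $\gamma^T$, with $w_j=\psi_1(o_j)$. Task $j$ is to hit the sets $\psi_1(D_k)$ with $z_k\in Y_j$. We have
$$bR_{Y_j}/3\le\delta_j\le3bR_{Y_j}.$$
So $\psi_1(\Delta_{Y_j})\subset B(w_j,\varepsilon\delta_j)$ when $L\ge6A/\varepsilon$. There are two hypotheses to check.

First, $W$ has no nontrivial $L'$-cluster if $L'$ is large in terms of $L$ and $A_1$. Indeed, (12) gives $\operatorname{diam}W\le2(A_1+2)br_Y$. So a nontrivial $L'$-cluster would have diameter less than $br_Y/10$. Up to conjugation, it would consist of the images of the centres of at least two, but not all, children of $Y$. By the bi-Lipschitz bound, the union of those children would be an $L$-cluster once $L'\ge16L$. This contradicts the maximality of children.

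Second, we verify (10). Write $\widetilde Z$ for the centred Loewner map of $\gamma^T$ at its time $\tau_j$, and suppose $B(w_j,\varepsilon\delta_j)$ is then alive. Put $w=\widetilde Z(w_j)$ and $b'=b|\widetilde Z'(w_j)|$. The map $\widetilde Z\circ\psi_1$ is admissible for $Y_j$. By induction, task $j$ is completed within the required disc with conditional probability at least
$$c\,\pi_{Y_j}\Phi(w;b'r_{Y_j}).$$
By (F1) and Koebe's theorem, the conditional probability in (10) is at most $C\Phi(w;b'R_{Y_j})$. If $Y_j$ is upper, then also $\operatorname{Im}w\ge cb'R_{Y_j}$. Hence (10) holds with
$$p_j=c\,\pi_{Y_j}(r_{Y_j}/R_{Y_j})^{e(Y_j)}.$$

So all targets are hit with probability at least $c^{m+1}\Phi(z;s)\prod_jp_j$. Since
$$2\#_Y-1\ge m+1+\sum_j(2\#_{Y_j}-1),$$
this is at least $\pi_Y\Phi(z;s)$ when $c_0$ is small enough.

It remains to check confinement. By (F3), $\max|w_j|\le2|Z_T(z)|\le12V_1|z|$. So $\gamma^T$ stays in $B(0,72V_1|z|)$ during the tour. By (F3) again, $\gamma$ stays in $B(0,77V_1|z|)$. This proves (I).

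**Proof of (II).** Let $Y_0$ be the child containing $0$. By induction, with probability at least $\pi_{Y_0}$ its targets are all hit at some stopping time $T\le\sigma_{13r_{Y_0}}$. Take $T=0$ if $Y_0=\{0\}$.

On this event let $\psi_1=Z_T$, extended by reflection to $\{|z|>13r_{Y_0}\}$, and set $\psi_1(0)=0$. By (F3),
$$|\psi_1(z)-z|\le65r_{Y_0}\le65R_{Y_0}/L.$$
Together with Cauchy's estimate, this shows that $\psi_1$ is $2$-bi-Lipschitz on $\{0\}\cup\{|z|\ge R_{Y_0}/2\}$ when $L$ is large. This set contains the centres of all children of $Y$ and all the discs $\Delta_{Y_j}$, $j\ge1$.

Apply Proposition 4.4 to $\gamma^T$ with $w_j=\psi_1(o_j)$. Now $W$ is exactly the image of the set of centres of the children of $Y$. As before, it has no nontrivial $L'$-cluster. The verification of (10) is unchanged, with $b=1$.

So all targets in $Y$ are hit with probability at least $\pi_{Y_0}c^m\prod_jp_j\ge\pi_Y$. Since $\max|w_j|\le2r_Y$, the curve stays within radius $12r_Y+65r_{Y_0}<13r_Y$. This proves (II) and completes the proof of Theorem 1. ∎

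## 5. The remaining statements

**Proof of Corollary 3.** First let $D$ be a finite union of dyadic squares compactly contained in $\mathbb H$. By [LR, Theorem 3.1], $\mu(D)$ is the limit as $r\to0$ of
$$r^{-\lambda}\,|\{z\in D:\operatorname{dist}(z,\gamma)\le r\}|.$$
Fatou's lemma, Theorem 1 and (1) give
$$\mathbb E[\mu(D)^n]\le C^n\int_{D^n}\prod_kl_k^{-\lambda}.$$
For fixed $z_1,\dots,z_{k-1}$, the set $\{z_k:l_k<s\}$ has area at most $\pi ks^2$. So the integral of $l_k^{-\lambda}$ over $z_k\in D$ is at most
$$\int_0^{|D|}(t/\pi k)^{-\lambda/2}dt=Ck^{\lambda/2}|D|^{d/2}.$$
Hence $\|\mu(D)\|_{L^n}\le Cn^{\lambda/2}|D|^{d/2}$. This extends to open sets by monotone convergence, and to Borel sets by outer regularity of area. Expanding the exponential gives the claim. ∎

**Proof of Corollary 4.** Take a maximal $\varepsilon/2$-separated set $\{0,z_1,\dots,z_n\}\subset K$. Then $n\le CN_\varepsilon$. Since $K$ is connected, the points can be ordered so that $l_k\le\varepsilon$ for all $k$. With $r_k=\varepsilon/2$ we have $F(\mathbf z;\mathbf r)\ge2^{-\alpha n}$. Hitting all these discs implies the event, so Theorem 1 gives the lower bound.

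For the upper bound, take a maximal $M\varepsilon$-separated set $\{0,z_1,\dots,z_n\}\subset K$, with $r_k=\varepsilon$. Theorem 1 bounds the probability by $(CM^{-\lambda})^n$. This is at most $e^{-n}$ for a large $M=M(\kappa)$. If $\operatorname{diam}K\ge2M\varepsilon$, then $n\ge1$ and $n\ge cN_\varepsilon$. ∎

**Proof of Proposition 5.** We use the hypoellipticity method of Dubédat [D], as suggested in [RZ2]; see also [PW]. By [RZ2, Theorem 1.1 and Corollary 4.4], $G$ is continuous, and
$$\prod_j|Z_t'(z_j)|^\lambda\,G(Z_t(z_1),\dots,Z_t(z_n))$$
is a local martingale until one of the points is swallowed. The associated operator is
$$\mathcal L=\tfrac\kappa2X_1^2+X_0-2\lambda\sum_j\operatorname{Re}z_j^{-2}.$$
Here $X_1$ and $X_0$ are the real vector fields on $\mathbb C^n$ with components $(1,\dots,1)$ and $(2/z_1,\dots,2/z_n)$.

Fix a small ball $\mathcal B$ of configurations. Outside a slightly larger ball, cut off $G$, $X_0$ and the potential with a smooth, compactly supported function. Let $\mathsf P_t$ be the resulting Feynman–Kac semigroup.

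Starting in $\mathcal B$, the diffusion leaves the larger ball by time $t$ with probability $o(t)$, uniformly in the starting point. So the martingale property gives $\mathsf P_tG-G=o(t)$ uniformly on $\mathcal B$. The adjoint $\mathsf P_t^*$ is the Feynman–Kac semigroup of $\mathcal L^*$, an operator of the same form. Hence $(\mathsf P_t^*\varphi-\varphi)/t\to\mathcal L^*\varphi$ uniformly for $\varphi\in C_c^\infty(\mathcal B)$. It follows that $\mathcal LG=0$ on $\mathcal B$ in the sense of distributions.

The field $X_0$ and its repeated brackets with $X_1$ are nonzero multiples of $(z_j^{-k})_{j\le n}$, $k\ge1$. The first $2n$ of these are linearly independent over $\mathbb R$. Otherwise a nonzero real polynomial of degree less than $2n$ would vanish at the $2n$ distinct points $1/z_j$, $1/\bar z_j$. By Hörmander's theorem [H], $\mathcal L$ is hypoelliptic. So $G$ is smooth and solves $\mathcal LG=0$ classically. ∎

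## References

[D] J. Dubédat, *SLE and Virasoro representations: localization*, Comm. Math. Phys. 336 (2015).

[FL] L. Field and G. Lawler, *Escape probability and transience for SLE*, Electron. J. Probab. 20 (2015).

[FZ] R. Fakhry and D. Zhan, *Existence of multi-point boundary Green's function for chordal Schramm–Loewner evolution (SLE)*, arXiv:2208.13667.

[GHM] E. Gwynne, N. Holden and J. Miller, *An almost sure KPZ relation for SLE and Brownian motion*, Ann. Probab. 48 (2020).

[H] L. Hörmander, *Hypoelliptic second order differential equations*, Acta Math. 119 (1967).

[HY] N. Holden and Y. Yuan, *Regularity of the Schramm–Loewner evolution: up-to-constant variation and modulus of continuity*, arXiv:2211.15609.

[L] G. Lawler, *Conformally Invariant Processes in the Plane*, Amer. Math. Soc., 2005.

[LR] G. Lawler and M. Rezaei, *Minkowski content and natural parameterization for the Schramm–Loewner evolution*, Ann. Probab. 43 (2015).

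[LW] G. Lawler and B. Werness, *Multi-point Green's functions for SLE and an estimate of Beffara*, Ann. Probab. 41 (2013).

[MW] J. Miller and H. Wu, *Intersections of SLE paths: the double and cut point dimension of SLE*, Probab. Theory Related Fields 167 (2017).

[MZ] B. Mackey and D. Zhan, *Multipoint estimates for radial and whole-plane SLE*, arXiv:1710.04261.

[OAI] OpenAI, *An explicit exact Hausdorff gauge for SLE*, preprint, September 2026; cited as described in [Z].

[PW] E. Peltola and H. Wu, *Global and local multiple SLEs for κ ≤ 4 and connection probabilities for level lines of GFF*, arXiv:1703.00898.

[RZ1] M. Rezaei and D. Zhan, *Higher moments of the natural parameterization for SLE curves*, Ann. Inst. H. Poincaré Probab. Statist. 53 (2017).

[RZ2] M. Rezaei and D. Zhan, *Green's functions for chordal SLE curves*, Probab. Theory Related Fields 171 (2018); arXiv:1607.03840.

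[V] M. Vuorinen, *Conformal Geometry and Quasiregular Mappings*, Lecture Notes in Math. 1319, Springer, 1988.

[Z] D. Zhan, *Exponential integrability of SLE Minkowski content*, arXiv:2611.34878.
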